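\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dto}{\stackrel{d}{\to}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{hypo}[1]{\medskip\noindent\textbf{\textit{Hypothesis [#1]:}}}{\hfill$\lozenge$\medskip}

\title{A square-root scheme for generating functions\\ without derivative conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit behavior of a parameter whose bivariate generating function has the local form $1/(g+h\sqrt{1-z/\rho(u)})$ and is infinite at its dominant singularity. No condition is placed on the derivatives of $g$, $h$, or $\rho(u)$. The fluctuations are always of order $n^\kappa$ with $\kappa\in\{0,\frac14,\frac12,\frac23,\frac34,1\}$, all six values occur, and for $\kappa>0$ there is an explicit limit law. We deduce that the sufficient conditions in Wallner's half-normal theorem are also necessary, and we prove local laws when the singularity is fixed. Finally, we apply the scheme to three parameters of lattice paths.
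\end{abstract}

\section{Introduction}

A counting problem with a parameter is encoded by a series $f(z,u)=\sum f_{nk}z^nu^k$, where $f_{nk}\ge0$ is the weight of the objects of size $n$ on which the parameter equals $k$. A scheme is a theorem that reads the limit distribution of the parameter off the singularities of $f$. The classical schemes, such as Hwang's quasi-powers theorem~\cite{Hw}, lead to the normal law; see~\cite[Chapter~IX]{FS}. Other laws arise when singularities collide at $u=1$.

A common collision is that of poles with a square-root branch point. It is described by the local representation
\begin{equation}\label{eq:rep}
\frac1{f(z,u)}=g(z,u)+h(z,u)\sqrt{1-\frac z{\rho(u)}},\qquad g(\rho,1)=0,\quad \rho=\rho(1).
\end{equation}
Drmota and Soria~\cite{DS} studied it for $h(\rho,1)>0$ and obtained the Rayleigh law, the normal law, and their convolution. Wallner~\cite[Theorem~2.1]{Wa} obtained the half-normal law $\Hc(\sigma)$, which is the law of $\sigma|N|$ for a standard normal $N$. He assumed that $\rho(u)$ is constant and that, at $(\rho,1)$,
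\begin{equation}\label{eq:W}
h=g_u=g_{uu}=0,\qquad g_z\ne0,\qquad h_u\neq0 .
\end{equation}
He also predicted new limit theorems for a moving singularity, and noted that natural examples were missing.

Later work has concentrated on functions of a prescribed shape. Banderier, Kuba, and Wallner~\cite{BKW} proved Mittag-Leffler limit laws, including the half-normal law, for critical compositions $G(uH(z))M(z)$. Related phase diagrams are given in~\cite{BKWW,St}, and stable laws in compositions go back to~\cite{BFSS}. Hwang, Chern, and Duh~\cite{HCD} characterized Rayleigh and half-normal limits within an explicit family. For rational functions, Goldwurm and Lonati~\cite{GL} found the laws produced by several colliding poles. The results on compositions allow singular exponents that we do not consider, but none of these works covers a general function of the form~\eqref{eq:rep}.

Our main result, Theorem~\ref{theo:main}, treats~\eqref{eq:rep} in full. It drops all five conditions~\eqref{eq:W}, lets the singularity move, and needs no analytic continuation away from $u=1$. Although $1/f$ may vanish to any order, the non-negativity of the coefficients leaves only the six orders of fluctuation in Table~\ref{tab:six}.

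\begin{table}[ht]
\centering
\begin{tabular}{clll}
\toprule
Fluctuations & Model for $1/f$ & Typical limit law & Instance\\
\midrule
$1$ & $w^2$ & discrete & Example~\ref{ex:easy}\\
$n^{1/4}$ & $w^2-\theta^2w$ & normal with random variance & Section~\ref{sec:arches}\\
$n^{1/2}$ & $w^2-\theta w$ & half-normal, skew-normal & Sections~\ref{sec:flat}, \ref{sec:height}\\
$n^{2/3}$ & $w^2-\theta-w^3$ & stable of index $3/2$ & Example~\ref{ex:easy}\\
$n^{3/4}$ & $w^3-\theta^2$ & symmetric Mittag-Leffler type & Example~\ref{ex:34}\\
$n$ & $w^3-\theta w$ & beta & Example~\ref{ex:easy}\\
\bottomrule
\end{tabular}
\caption{The six regimes of~\eqref{eq:rep}. Here $w\sim\sqrt{1-z/\rho(u)}$ and $\theta=\log u$.}
\label{tab:six}
\end{table}

For the half-normal law this has three consequences. It belongs to an explicit three-parameter family of limit laws (Theorem~\ref{theo:two}). Wallner's conditions are necessary as well as sufficient (Theorem~\ref{theo:iff}). Its local law holds for all $k$, with a corrected error term, and has a counterpart in every regime with a fixed singularity (Theorem~\ref{theo:local}).

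\medskip
{\bf Plan of this article.} Section~\ref{sec:main} contains the main theorem, its proof, and examples showing that it is sharp. Section~\ref{sec:half} treats the half-normal case and the local laws. Section~\ref{sec:paths} gives the applications to lattice paths.

\section{The square-root theorem}\label{sec:main}

Put $f_n=[z^n]f(z,1)$ and define random variables $X_n$ by $\PR(X_n=k)=f_{nk}/f_n$. Powers of complex numbers are principal values, and $c,C$ denote positive constants that may change from line to line.

\begin{hypo}{S}
The coefficients $f_{nk}$ are non-negative and $f(z,1)$ has radius of convergence $\rho\in(0,\infty)$. As a function of two variables, $f$ continues analytically to a neighborhood of $\{(z,1):|z|\le\rho,\ z\ne\rho\}$. The representation~\eqref{eq:rep} holds near $(z,1)$ for all real $z<\rho$ close to $\rho$, with $g,h$ analytic at $(\rho,1)$ and $\rho(u)$ analytic at $1$. If $h\equiv0$, we take $\rho(u)\equiv\rho$.
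\end{hypo}

This is the part of Hypothesis~[H'] of~\cite{Wa} that concerns $u$ near $1$, except that $\rho(u)$ may vary. Continuation around $z=\rho(u)$ shows that $f$ determines $\rho(u)$, $g$, and $h$, so these functions have real Taylor coefficients.

We rescale $z$ so that $\rho=1$, and substitute $u=e^\theta$ and $z=\rho(u)e^{-w^2}$. Then~\eqref{eq:rep} gives two convergent power series
\[
D(w,\theta):=\frac1{f(z,u)}=\sum_{i,j\ge0}d_{ij}w^i\theta^j,\qquad
\psi(\theta):=-\log\rho(e^\theta)=\sum_{j\ge1}\psi_j\theta^j .
\]
The \emph{order} $m\ge1$ is the least $i$ with $d_{i0}\neq0$. It is $1$ in~\cite{DS} and $2$ in~\cite{Wa}. After multiplying $f$ by a positive constant we have $d_{m0}=1$, and singularity analysis~\cite[Chapter~VI]{FS} gives
\begin{equation}\label{eq:fn}
f_n=\frac{n^{m/2-1}}{\Gamma(m/2)}\bigl(1+\Oc(n^{-1/2})\bigr).
\end{equation}
Let $\nu\ge0$ be the least number such that
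\[
i+2\nu j\ge m\ \text{ whenever } d_{ij}\neq0,\qquad \nu j\ge1\ \text{ whenever } j\ge2 \text{ and } \psi_j\ne0 .
\]
It is rational. We collect the terms for which equality holds:
\[
Q(w,\theta)=\sum_{i+2\nu j=m}d_{ij}w^i\theta^j,\qquad \Psi(\theta)=\sum_{j\ge2,\ \nu j=1}\psi_j\theta^j .
\]
If $\nu>0$, then $Q$ is a polynomial and $(Q,\Psi)\neq(w^m,0)$. Finally, set
\begin{equation}\label{eq:M}
M(\theta)=e^{\Psi(\theta)}M_0(\theta),\qquad
M_0(\theta)=\sum_{q\ge0}\frac{\Gamma(m/2)\,\theta^q}{\Gamma(m/2+\nu q)}\,[x^q]\frac1{Q(1,x)} .
\end{equation}

\begin{theorem}[Square-root limit theorem]\label{theo:main}
Let $f$ satisfy [S]. Then exactly one of the following cases occurs.
\begin{enumerate}
\item[(a)] We have $\nu>0$, and $Q$ has neither of the forms in (b) and (c). Then $\nu\in\{\frac14,\frac12,\frac34,1\}$ and
\[
\frac{X_n-\psi_1n}{n^\nu}\dto Y,\qquad \E e^{\theta Y}=M(\theta),
\]
where $Y$ is not constant. Each moment converges with error $\Oc(n^{-1/4})$, and with error $\Oc(n^{-1/2})$ if $\nu\in\{\frac12,1\}$.

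\item[(b)] We have $m=2r$ and $Q=(w^2-a\theta)^r$ with $a\ne0$. Put $\mu=\psi_1+a$. For small $t>0$, exactly $r$ of the small zeros of $D(\cdot,it)$ have positive real part. Call them $w_1,\dots,w_r$ and put
\[
\tau_j(t)=\psi(it)+w_j^2-i\mu t .
\]
If all $\tau_j$ vanish identically, then $X_n-\mu n$ converges in law. Otherwise $\tau_j=\lambda_jt^\beta+o(t^\beta)$, where $\beta\in\{\frac32,2\}$ and not all $\lambda_j$ are zero. Then $(X_n-\mu n)/n^{1/\beta}\dto Y$, where $Y$ is not constant and, for $t>0$,
\begin{equation}\label{eq:Phi}
\E e^{itY}=\Phi(t):=\sum_{q\ge0}\frac{(r-1)!\,t^{\beta q}}{(r-1+q)!}\,[x^q]\prod_{j=1}^r\frac1{1-\lambda_jx}.
\end{equation}

\item[(c)] We have $m=2r$ and $Q=(w^2+\Psi(\theta))^r$ with $\Psi\ne0$. Then $X_n-\psi_1n$ is tight.

\item[(d)] We have $\nu=0$. Then $X_n-\psi_1n\dto Y$, where $\E e^{\theta Y}=M(\theta)$ for small $\theta$.
\end{enumerate}
\end{theorem}

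Case (c) requires a moving singularity, so for constant $\rho(u)$ a limit law always exists. Example~\ref{ex:tight} shows that the conclusion of (c) cannot be strengthened to convergence.

As in~\cite{DS,Wa}, the proof starts from a Hankel contour. Unwanted exponents are then excluded because they would produce a non-zero limit with second moment zero. For quasi-powers this device appears in~\cite[Section~2]{BKWW}.

By the Weierstrass preparation theorem we can choose $\varepsilon>0$, and then $\delta>0$, such that
\begin{equation}\label{eq:weier}
D(w,\theta)=U(w,\theta)\prod_{j=1}^m\bigl(w-w_j(\theta)\bigr)\qquad(|w|^2\le2\varepsilon,\ |\theta|\le\delta),
\end{equation}
where $U$ is analytic and zero-free, $U(0,0)=1$, and $|w_j|^2\le\varepsilon/2$. The $w_j$ are the small zeros meant in (b).

\begin{lemma}\label{lem:contour}
If $\delta$ is small enough, then uniformly for $|\theta|\le\delta$,
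\begin{equation}\label{eq:contour}
f_n\,e^{-n\psi(\theta)}\,\E e^{\theta X_n}=\frac1{2\pi i}\int_{|s|=\varepsilon}\frac{e^{ns}\,ds}{D(\sqrt s,\theta)}+\Oc(e^{-cn}),
\end{equation}
where $\arg s$ runs from $-\pi$ to $\pi$. If moreover $\Re\theta\le0$, then $\Re\psi(\theta)\le0$, and $\Re(\psi(\theta)+w_j^2)\le0$ whenever $\Re w_j>0$.
\end{lemma}

\begin{proof}
Let $G(s,\theta)=f(\rho(e^\theta)e^{-s},e^\theta)$. By [S] and compactness, $G$ is analytic and bounded on the region $\Re s\ge-c$, $|\Im s|\le\pi$, $|s|\ge\varepsilon$, $|\theta|\le\delta$, provided $c$ and $\delta$ are small. By Pringsheim's theorem the series $\sum_kf_{nk}e^{k\theta}$ converges for these $\theta$. So the left side of~\eqref{eq:contour} is the integral of $e^{ns}G/(2\pi i)$ from $\varepsilon-i\pi$ to $\varepsilon+i\pi$. Move this segment to the left boundary of the region. The horizontal parts cancel by periodicity. The vertical parts contribute $\Oc(e^{-cn})$, and so does the missing arc of the circle.

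If $\Re\theta\le0$, the series for $G$ converges in the half-plane $\Re(s+\psi(\theta))>0$. Hence $D(\sqrt s,\theta)$ has no zero there, which is the last claim. If $\Re\psi(\theta)>0$, this half-plane contains $0$, so $D(\cdot,\theta)$ is even. That would hold on an open set of values of $\theta$, giving $h\equiv0$ and hence $\psi\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\emph{Step 1: the first scaling.}
Let $\gamma$ be the Hankel contour formed by a circle $|s|=R$ and the two sides of $(-\infty,-R]$. If $\nu=0$, then $D=w^mU$ and $\psi=\psi_1\theta$. Shrinking the circle in~\eqref{eq:contour} onto $\gamma/n$ gives $\E e^{\theta(X_n-\psi_1n)}\to1/U(0,\theta)=M(\theta)$ for $|\theta|\le\delta$. This proves (d).

Let $\nu>0$. For $i<m$ the coefficient of $w^i$ in $D$ is $\Oc(|\theta|^{(m-i)/(2\nu)})$, so $w_j(\theta)=\Oc(|\theta|^{1/(2\nu)})$. Let $\theta$ now range over any compact set, and choose $R\geq1$ with $|w_j(\theta n^{-\nu})|^2\le R/(4n)$ for large $n$. For $s\in\gamma$ with $|s|\le\varepsilon n$ we have
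\[
n^{m/2}D\bigl(\sqrt{s/n},\theta n^{-\nu}\bigr)=Q(\sqrt s,\theta)+\Oc\bigl(n^{-\omega}|s|^{(m+1)/2}\bigr),
\]
where $\omega$ is the least positive element of $\frac12\Z+\nu\Z$. By~\eqref{eq:weier} the left side has modulus at least $c|s|^{m/2}$, and hence so has its limit $Q$. Also $n\psi(\theta n^{-\nu})=\psi_1\theta n^{1-\nu}+\Psi(\theta)+\Oc(n^{-\omega})$. Shrinking the circle onto $\gamma/n$ and using~\eqref{eq:fn}, we get
\[
\E\exp\Bigl(\theta\,\frac{X_n-\psi_1n}{n^\nu}\Bigr)=e^{\Psi(\theta)}\,\frac{\Gamma(m/2)}{2\pi i}\int_\gamma\frac{e^s\,ds}{Q(\sqrt s,\theta)}+\Oc(n^{-\omega}).
\]
Since $Q(\sqrt s,\theta)=s^{m/2}Q(1,\theta s^{-\nu})$, Hankel's formula for $1/\Gamma$ shows that the main term is $M(\theta)$. The convergence is locally uniform in the complex plane. Thus $M$ is the moment generating function of a weak limit $Y$, and by Cauchy's estimates each moment converges with error $\Oc(n^{-\omega})$.

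\emph{Step 2: the possible values of $\nu$.}
Multiply the coefficient of $\theta^q$ in~\eqref{eq:M} by $\Gamma(m/2+\nu q)/\Gamma(m/2)$. As $\Psi$ is zero or a monomial of degree $1/\nu$, this turns $\theta^qe^{\Psi}\,\Gamma(m/2)/\Gamma(m/2+\nu q)$ into $\theta^q(1-\Psi)^{-m/2-\nu q}$. Therefore, as power series,
\begin{equation}\label{eq:mom}
\sum_{q\ge0}\frac{\Gamma(m/2+\nu q)}{\Gamma(m/2)}\,\frac{\E Y^q}{q!}\,\theta^q=\frac1{Q\bigl(\sqrt{1-\Psi(\theta)},\theta\bigr)} .
\end{equation}
Suppose that $\E Y^2>0$. The right side converges near $0$ and $\E Y^{2q}\ge(\E Y^2)^q$, so $\nu\le1$. Since $M''(0)\ne0$, either $\Psi$ has degree $2$, or $Q$ has a term $w^i\theta^j$ with $j\in\{1,2\}$. Thus $\nu=\frac12$ or $\nu=(m-i)/(2j)$, and so $\nu\in\{\frac14,\frac12,\frac34,1\}$.

To finish (a), we show that a constant $Y$ leads to (b) or (c). Let $Y=a\ne0$. For $\nu<1$ the left side of~\eqref{eq:mom} would be a transcendental entire function, while the right side is algebraic. So $\nu=1$, $\Psi=0$, and $Q(1,\theta)=(1-a\theta)^{m/2}$. If $Y=0$, then~\eqref{eq:mom} and homogeneity give $Q=(w^2+\Psi)^{m/2}$, and $\Psi\ne0$ because $(Q,\Psi)\ne(w^m,0)$. In both cases $m$ is even, as $Q$ is a polynomial.

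\emph{Step 3: separating the poles from the cut.}
In cases (b) and (c) we have $Q=(w^2-b\theta^\ell)^r$ with $b\ne0$ and $\ell=1/\nu$. In (b), $\ell=1$ and $b=a$. In (c), $\ell\ge2$ and $b=-\psi_\ell$, and we put $\mu=\psi_1$. Let $\theta=it$ with $t>0$ small, and let $\eta=\sqrt{b\theta^\ell}$. Then
\[
\mu\theta-\psi(\theta)\sim\eta^2\qquad\text{and}\qquad|\arg\eta|\le\pi/4 .
\]
For $\ell\ge2$ the second statement follows from $\Re\psi(it)\le0$.

By the definition of $\nu$, the function $\eta^{-m}D(\eta v,it)$ is analytic in $(v,\sqrt t)$, and at $t=0$ it equals $(v^2-1)^r$. So we can number the zeros such that $w_j\sim\eta$ for $j\le r$ and $w_j\sim-\eta$ for $j>r$. Symmetric polynomials in $w_1,\dots,w_r$ are analytic in $\sqrt t$. Define $\tau_j$ as in (b). These are convergent Puiseux series in $t$, and $\tau_j=o(t^\ell)$.

Collapse the circle in~\eqref{eq:contour} onto the cut $[-\varepsilon,0]$. This crosses exactly the poles $w_1^2,\dots,w_r^2$. On the cut $\sqrt s$ is purely imaginary, so $|D|\ge c|\eta|^m$, and the integral along it is $\Oc(n^{-1}t^{-\ell r})$. In the variable $\tau=s+\psi(it)-i\mu t$ we obtain, using $\Re\psi(it)\le0$,
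\begin{equation}\label{eq:poles}
\varphi_n(t):=\E e^{it(X_n-\mu n)}=\frac1{2\pi if_n}\oint\frac{e^{n\tau}\,V(\tau,t)}{\prod_{j\le r}(\tau-\tau_j)}\,d\tau+\Oc\bigl((nt^\ell)^{-r}\bigr).
\end{equation}
Here the contour surrounds the $\tau_j$ and, with $w=\sqrt s$,
\[
V=\frac{\prod_{j\le r}(w+w_j)}{U\prod_{j>r}(w-w_j)} .
\]
The function $V$ is analytic and uniformly bounded for $|\tau|\le|\eta|^2/2$. It tends to $1$ when $t\to0$ and $\tau=o(t^\ell)$.

\emph{Step 4: the second scaling.}
Suppose that not all $\tau_j$ vanish identically, and let $\beta>\ell$ be the least of their leading exponents. Replace $t$ by $tn^{-1/\beta}$ in~\eqref{eq:poles}. The error term tends to $0$, and we may integrate over $|\tau|=R/n$ with $R$ large. Hence
\[
\varphi_n(tn^{-1/\beta})\to\frac{(r-1)!}{2\pi i}\oint\frac{e^\tau\,d\tau}{\prod_{j\le r}(\tau-\lambda_jt^\beta)}=\Phi(t)\qquad(t>0).
\]
As $\Phi(0+)=1$, L\'evy's continuity theorem gives a weak limit $Y$. We have $\Phi\not\equiv1$ and $\Phi(t)=1+o(t)$, so $Y$ is not constant. By Fatou's lemma, $\Re\Phi(t)=1+o(t^2)$ would imply $\E Y^2=0$. Since $\Phi(t)=1+t^\beta\sum\lambda_j/r+\Oc(t^{2\beta})$, it follows that
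\begin{equation}\label{eq:beta}
\beta\le2\qquad\text{and}\qquad\Re\sum\lambda_j\ne0 .
\end{equation}
In particular $\ell=1$, so we are in case (b). The sum $\sum\tau_j$ is analytic in $\sqrt t$ and has leading exponent $\beta$. Thus $\beta\in\{\frac32,2\}$.

\emph{Step 5: bounded fluctuations.}
Suppose that all $\tau_j$ vanish identically. By Step~4 this always holds in case (c). Then~\eqref{eq:poles} gives $\varphi_n(t)\to V(0,t)$ for each small $t>0$, and $V(0,t)\to1$ as $t\to0$. The truncation inequality for characteristic functions shows that $X_n-\mu n$ is tight.

In case (b) the coefficients of $\prod(\tau-\tau_j)$ are analytic in $\eta$. So the $\tau_j$ also vanish for small $\eta>0$, that is, for small real $\theta$ with $a\theta>0$. The derivation of~\eqref{eq:poles} applies to these $\theta$, because $\psi(\theta)-\mu\theta<0$. Thus $\E e^{\theta(X_n-\mu n)}$ converges on an open interval. By uniform integrability, all subsequential weak limits have the same moment generating function on that interval, so they coincide.
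\end{proof}

The exponents $\frac14$ and $\frac12$ are realized in Section~\ref{sec:paths}. The next two examples realize the other four.

\begin{example}\label{ex:easy}
The function $(1+u)/(1-z)$ belongs to case (d). For $(1-z)^{-1/2}/(1-zu)$ we have $Q=w^3-\theta w$, which is case (a) with $\nu=1$. The series $H(z)=z+\frac23(1-z)^{3/2}=\frac23+\frac14z^2+\frac1{24}z^3+\cdots$ has non-negative coefficients. The composition $1/(1-uH(z))$, of the type studied in~\cite{BFSS}, belongs to case (b) with $\tau_1\sim\frac23(it)^{3/2}$.
\end{example}

\begin{example}\label{ex:34}
Let $L=(1-z)^{3/4}$ and $A=(1-L)/(1+L)$. The series $1/L$ and $1-L$ have non-negative coefficients, and hence so has $A=(1-L)/(2-(1-L))$. Summing two geometric series gives
\[
\tilde f(z,u):=\frac1L\sum_{k\in\Z}A^{|k|}u^k=\Bigl((1-z)^{3/2}-\bigl(1-(1-z)^{3/2}\bigr)\frac{(u-1)^2}{4u}\Bigr)^{-1}.
\]
Since $A(0)=0$, the function $f(z,u)=\tilde f(zu,u)$ is a power series. It satisfies [S] with $\rho(u)=1/u$ and $Q=w^3-\theta^2/4$. So $(X_n-n)/n^{3/4}$ has a non-constant limit. This construction is a discrete analogue of the fractional wave equation~\cite{SW}.
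\end{example}

\begin{example}\label{ex:tight}
Let $A_\pm=(u\pm u^{-1})/2$ and $T(x)=1-\sqrt{1-x}$. Put $f(z,u)=u\tilde f(zu^2,u)$, where
\[
\tilde f(z,u)=\frac{2+A_++T(zA_+^2)}{1-z}+\frac{1-A_+-T(zA_-^2)}{1+z}.
\]
The coefficients of the first fraction dominate those of the second in absolute value, so $f_{nk}\ge0$. The second fraction equals $-A_-^2/\bigl(A_++\sqrt{1-zA_-^2}\bigr)$. It is therefore analytic near $\{|z|\le1,\,u=1\}$ and vanishes at $u=1$. Hence [S] holds with $\psi=2\theta+2\log\cosh\theta$ and $Q=w^2+\theta^2$, which is case (c).

Setting $u=\pm1$ shows that $|\E(-1)^{X_n}|$ tends to $1$ for even $n$ and to $0$ for odd $n$. So $X_n-b_n$ does not converge in law for any sequence $b_n$.
\end{example}

\section{The half-normal theorem and local laws}\label{sec:half}

We first make Theorem~\ref{theo:main} explicit for order two, that is, for $h(\rho,1)=0\ne g_z(\rho,1)$. Termwise integration of~\eqref{eq:M} gives, for $\nu>0$, fixed $\theta$, and large $s$,
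\begin{equation}\label{eq:laplace}
\frac1{\Gamma(m/2)}\int_0^\infty e^{-sx}x^{m/2-1}M_0(\theta x^\nu)\,dx=\frac1{Q(\sqrt s,\theta)} .
\end{equation}
Let $\chi_3$ denote the length of a standard Gaussian vector in three dimensions.

\begin{theorem}[Limit laws of order two]\label{theo:two}
Let $f$ satisfy [S] with $m=2$.
\begin{enumerate}
\item Let $a=-d_{01}\ne0$, and put $\mu=\psi_1+a$ and $\lambda=d_{11}/d_{01}-d_{30}$. If $\lambda\ne0$, then $(X_n-\mu n)/n^{2/3}$ tends to the stable law with characteristic function $\exp(\lambda(iat)^{3/2})$. If $\lambda=0$, then $X_n-\mu n$ is asymptotically normal on the scale $\sqrt n$, or converges without scaling.
\item Let $d_{01}=0\ne d_{11}$. Then $\psi_2\ge0$, the roots $c_1,c_2$ of $x^2+d_{11}x+d_{02}$ are real, and
\begin{equation}\label{eq:family}
\frac{X_n-\psi_1n}{\sqrt n}\dto\sqrt{2\psi_2}\,N+\sqrt2\,\chi_3\,\mathcal U ,
\end{equation}
where $\mathcal U$ is uniform between $c_1$ and $c_2$, and the three variables are independent. All $\psi_2\ge0$ and all real $c_1,c_2$ with $c_1+c_2\ne0$ occur.
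\item Let $d_{01}=d_{11}=0$. If $\psi_2\ne d_{02}$, then $(X_n-\psi_1n)/\sqrt n$ tends to a normal law of variance $2(\psi_2-d_{02})$. Otherwise the fluctuations are of order $n^{1/4}$ or bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is case (b) with $r=1$. Solving $D=0$ gives $\tau_1=\lambda(iat)^{3/2}+\Oc(t^2)$. If $\beta=2$, then $\Phi(t)=e^{\lambda_1t^2}$ for $t>0$. The limit then has finite variance, so $\lambda_1=-\E Y^2/2$ is real. Part 3 follows from~\eqref{eq:M}: either $\nu=\frac12$ and $M(\theta)=e^{(\psi_2-d_{02})\theta^2}$, or $\nu<\frac12$.

In part 2 we are in case (a) with $\nu=\frac12$ and $Q=(w-c_1\theta)(w-c_2\theta)$. Lemma~\ref{lem:contour} gives $\psi_2\ge0$. For real $\theta$ the integrand in~\eqref{eq:laplace} is positive, because $M_0=e^{-\Psi}M$. By Landau's theorem, the Laplace transform of a positive function is singular at its abscissa of convergence. If $c_1,c_2$ were not real, the integral would therefore converge for all $s>0$, and $Q(w,\theta)$ would increase with $w>0$. This fails near $w=0$ when $d_{11}\theta<0$. So the roots are real.

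By the duplication formula,
\[
\frac{\E(\sqrt2\chi_3\,\mathcal U)^q}{q!}=\frac{2^q\,\Gamma(\frac{q+3}2)}{\Gamma(\frac32)\,(q+1)!}\sum_{i=0}^qc_1^ic_2^{q-i}=\frac1{\Gamma(1+q/2)}\,[x^q]\frac1{Q(1,x)},
\]
which proves~\eqref{eq:family}. To realize given parameters, take
\[
f(z,u)=\prod_{j=1,2}\Bigl(1-A_j(u)\bigl(1-\sqrt{1-zA_0(u)}\bigr)\Bigr)^{-1},
\]
where $A_0,A_1,A_2$ are probability generating functions of bounded integer variables. Choose $A_1,A_2$ with means $c_1,c_2$, and $A_0$ with variance $2\psi_2$ and divisible by a large power of $u$.
\end{proof}

For $c_1=0$ the variable $\chi_3\,\mathcal U$ has the law of $c_2|N|$. Then~\eqref{eq:family} is a skew-normal law, and up to sign it is half-normal if also $\psi_2=0$.

Wallner~\cite{Wa} noted that no example was known in which $\rho'(1)=\rho''(1)=0$ while $\rho(u)$ is not constant. The next result shows that there is none.

\begin{proposition}\label{prop:fixed}
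Let $f$ satisfy [S] with $\rho'(1)=0$. Then $\rho(u)$ is constant, and
\[
D(w,\theta)=\tilde U(w,\theta)\,w^{m_0}\prod_{j=1}^{m_1+m_2}\bigl(\theta-\theta_j(w)\bigr),\qquad \tilde U(0,0)\ne0,\quad m=m_0+m_1+2m_2 .
\]
Here $m_1$ roots satisfy $\theta_j\sim w/c_j$ with $|\arg c_j|\le\pi/4$, and $m_2$ roots satisfy $\theta_j\sim w^2/a_j$ with $a_j>0$. There are three possibilities.
\begin{itemize}
\item If $m_2>0$, then $\nu=1$ and $Q=w^{m-2m_2}\prod(w^2-a_j\theta)$.
\item If $m_2=0<m_1$, then $\nu=\frac12$, $Q=w^{m_0}\prod(w-c_j\theta)$, and $|\arg c_j|<\pi/4$.
\item If $m_1=m_2=0$, then $\nu=0$.
\end{itemize}
\end{proposition}

\begin{proof}
A non-zero series $\psi=\Oc(\theta^2)$ has positive real part at arbitrarily small points with $\Re\theta\le0$. So $\psi\equiv0$ by Lemma~\ref{lem:contour}.

Remove the largest power $w^{m_0}$ from $D$ and apply Weierstrass preparation in $\theta$. No root vanishes identically, since $D(w,0)\not\equiv0$. By Lemma~\ref{lem:contour}, all roots have positive real part when $|\arg w|<\pi/4$. Suppose one of them is $\sim Aw^{p/q}$ with $p,q$ coprime. Its conjugates include roots $\sim\zeta Aw^{p/q}$ for each $\zeta$ with $\zeta^q=1$. So $\Re(\zeta Ae^{i\phi p/q})\ge0$ for all $|\phi|<\pi/4$. If $q\ge2$, these real parts sum to zero and hence vanish for all such $\phi$, which is impossible. Thus $q=1$, and either $p=1$ and $|\arg A|\le\pi/4$, or $p=2$ and $A>0$. The values of $\nu$ and $Q$ follow.

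It remains to prove the strict inequality when $\nu=\frac12$. The $c_j$ are closed under conjugation, so suppose $\arg c_j=\pi/4$. Let $\theta=\xi-i$ with $\xi>0$ small. By~\eqref{eq:M}, $|M(\theta\sqrt x)|\le M(\xi\sqrt x)\le Ce^{C\xi^2x}$. Hence~\eqref{eq:laplace} shows that $Q(\sqrt s,\theta)\ne0$ for $\Re s>C\xi^2$. But $w=c_j\theta$ is a zero with $\Re w>0$ and $\Re w^2=2|c_j|^2\xi$. For small $\xi$ this is a contradiction.
\end{proof}

Thus a fixed singularity allows exactly the exponents $0,\frac12,\frac23,1$.

\begin{theorem}[Characterization of the half-normal law]\label{theo:iff}
Let $f$ satisfy [S]. Then $X_n/\sqrt n\dto\Hc(\sigma)$ for some $\sigma>0$ if and only if $\rho(u)$ is constant and~\eqref{eq:W} holds. In that case $\sigma=\sqrt2\,h_u(\rho,1)/(\rho g_z(\rho,1))$, and $g(\rho,u)\equiv0$.
\end{theorem}

\begin{proof}
For constant $\rho(u)$, condition~\eqref{eq:W} says that $m=2$, $d_{01}=d_{02}=0$, and $d_{11}=-h_u/(\rho g_z)\ne0$. Sufficiency follows from~\eqref{eq:family} and $X_n\ge0$. Proposition~\ref{prop:fixed} then gives $m_0=1$, so $g(\rho,u)\equiv0$.

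Conversely, suppose that $X_n/\sqrt n\dto\Hc(\sigma)$. By convergence of types, the scale in Theorem~\ref{theo:main} is $\sqrt n$ and the centering vanishes. Case (b) is excluded because there $\Phi'(0)=0$. So we are in case (a) with $\nu=\frac12$ and $\psi_1=0$, and $\rho(u)$ is constant by Proposition~\ref{prop:fixed}. Inserting the half-normal moments in~\eqref{eq:mom} gives
\[
\frac1{Q(1,\sqrt2x/\sigma)}=\sum_{q\ge0}\frac{\Gamma((m+q)/2)}{\Gamma(m/2)\,\Gamma(1+q/2)}\,x^q .
\]
The even part of this series is $(1-x^2)^{-m/2}$. It must be rational, so $m=2r$. The coefficients are then a polynomial in $q$ of degree $r-1$, so the only pole is $x=1$, of order $r$. Being the reciprocal of a polynomial, the series equals $(1-x)^{-r}$. The coefficient of $x^2$ gives $r=r(r+1)/2$, so $r=1$. Hence $Q=w^2-\sigma\theta w/\sqrt2$, which is~\eqref{eq:W}.
\end{proof}

A local law needs information away from $u=1$, as the function $f(z,u^2)$ shows. The following assumption holds whenever the continuation required in [H'] is available for every $\varepsilon>0$.

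\begin{hypo}{A}
For each $u_0\ne1$ with $|u_0|=1$ there is $\delta>0$ such that $f$ continues analytically to $|u-u_0|<\delta$, $|z|<\rho+\delta$, $z\notin[\rho,\infty)$.
\end{hypo}

Let $\rho(u)$ be constant. In case (d) the variables $X_n$ converge without normalization, so the weak law is already local. In case (b), [A] excludes $\tau_j\equiv0$, which would put a pole on $|z|=\rho$. The next theorem covers all remaining cases.

\begin{theorem}[Local limit theorem]\label{theo:local}
Let $f$ satisfy [S] and [A], with $\rho(u)$ constant.
\begin{enumerate}
\item In case (a) with $\nu=\frac12$, the limit $Y$ has a density $p$ that is smooth on $[0,\infty)$, and uniformly for all $k\ge0$,
\begin{equation}\label{eq:llt}
\PR(X_n=k)=\frac1{\sqrt n}\,p\Bigl(\frac k{\sqrt n}\Bigr)+\Oc\Bigl(\frac{e^{-ck/\sqrt n}}n\Bigr)+\Oc\Bigl(\frac{e^{-ck}}{\sqrt n}\Bigr).
\end{equation}
The Kolmogorov distance between $X_n/\sqrt n$ and $Y$ is of exact order $n^{-1/2}$.
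\item In case (a) with $\nu=1$, the limit has a continuous density $p$ away from $0$ and the $a_j$. If $k/n\to y$, where $y$ is none of these points, then $n\PR(X_n=k)\to p(y)$.
\item In case (b), the limit has a continuous density $p$, and uniformly in $k$,
\[
n^{1/\beta}\,\PR(X_n=k)=p\bigl((k-\mu n)/n^{1/\beta}\bigr)+o(1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Continuation through the branch point.}
We claim that $F(w,u)=w^{m_0}f(e^{-w^2},u)$ is analytic at $(0,u_0)$ for each $u_0\ne1$ on the unit circle. By Proposition~\ref{prop:fixed} this is true at all such points $u_1$ close to $1$. Join $u_0$ to $u_1$ by an arc avoiding $1$, and let $\Omega$ be a thin neighborhood of this arc. For small $w_0>0$, [A] shows that $F$ is analytic on $\{|w-w_0|<w_0\}\times\overline\Omega$. Write $F=\sum F_j(u)(w-w_0)^j$. Then $\limsup|F_j|^{1/j}$ is at most $1/w_0$ uniformly on $\Omega$, and at most $1/(2w_0)$ uniformly on a disc about $u_1$. By the two-constants theorem it is uniformly less than $1/w_0$ near $u_0$. This proves the claim.

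\emph{Extraction of $u^k$.}
Fix a small $\xi>0$. Take any $\varepsilon>0$ that is small in terms of $\xi$, so that in particular $|\theta_j(w)|\le\xi/2$ for $|w|^2\le2\varepsilon$. Let $0<s\le\varepsilon$ and $w=\sqrt s$. In Cauchy's formula for $[u^k]$ we move the path from $\Re\theta=0$ to $\Re\theta=\xi$. This gives
\[
[u^k]f(e^{-s},u)=R_k(s)+w^{-m_0}E_k(w),\qquad R_k(s)=-\sum\operatorname*{Res}_{\theta}\frac{e^{-k\theta}}{D(w,\theta)},
\]
where the sum is over the distinct roots $\theta_j(w)$. By the claim, $E_k$ is analytic and $\Oc(e^{-\xi k})$ for $|w|^2\le2\varepsilon$. The formula thus continues $[u^k]f$ to a slit disc about $s=0$. By [S], [A], and compactness, $[u^k]f$ is also analytic and $\Oc(e^{-ck})$ on a fixed neighborhood of the rest of the circle $|z|=1$. Therefore
\begin{equation}\label{eq:fnk}
f_{nk}=\frac1{2\pi i}\int_{\mathcal C_n}e^{ns}R_k(s)\,ds+\Oc\bigl(n^{m_0/2-1}e^{-ck}\bigr).
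\end{equation}
Here $\mathcal C_n$ consists of the arc $|s|=1/n$, $|\arg s|\le\alpha$, and the rays $\arg s=\pm\alpha$, $1/n\le|s|\le\varepsilon$, with any fixed $\alpha>\pi/2$ close enough to $\pi/2$.

\emph{Part 1.}
Let $\Lambda$ be a contour around the points $1/c_j$ inside the open sector $|\arg x|<\pi/4$. If $\alpha$ is close to $\pi/2$, then $\Re(wx)\ge c|w|$ for $s\in\mathcal C_n$ and $x\in\Lambda$. As $D(w,wx)=w^m(Q(1,x)+\Oc(w))$, we get
\[
R_k(s)=w^{1-m}\Bigl(K(kw)+\Oc\bigl(|w|e^{-ck|w|}\bigr)\Bigr),\qquad K(v)=-\frac1{2\pi i}\oint_\Lambda\frac{e^{-vx}\,dx}{Q(1,x)} .
\]
Insert this in~\eqref{eq:fnk}, replace $s$ by $s/n$, extend the rays to infinity, and divide by~\eqref{eq:fn}. Since $m_0\le m-1$, we obtain~\eqref{eq:llt} with
\[
p(y)=\frac{\Gamma(m/2)}{2\pi i}\int e^s\,s^{(1-m)/2}K(y\sqrt s)\,ds .
\]
Each derivative of $p$ is $\Oc(e^{-cy})$. Summing~\eqref{eq:llt} over $k\le y\sqrt n$ shows that $p$ is the density of $Y$ and that the Kolmogorov distance is $\Oc(n^{-1/2})$. The lower bound holds because $X_n$ has atoms of order $n^{-1/2}$.

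\emph{Part 2.}
Group the roots by the value $a=a_j$, assigning $a=0$ to the roots $\theta_j\sim w/c_j$, and split $R_k$ accordingly. Put $H_j(s)=s-y\theta_j(\sqrt s)$. Then $H_j\sim(1-y/a)s$ if $a>0$, and $H_j\sim-y\sqrt s/c_j$ if $a=0$. Rotate the rays of $\mathcal C_n$ to $\arg s=\pm\pi/4$ for the groups with $a<y$, and to $\arg s=\pm3\pi/4$ for those with $a>y$. For small $\varepsilon$ we have $\Re H_j\le-c|s|$ on the new rays.

The rotation adds arcs of the circle $|s|=\varepsilon$. At $s=\pm i\varepsilon$ we have $\Re\theta_j\ge0$ by continuity. Equality would give a singularity of $f$ with $|z|=|u|=1$ and $z\ne1$, contrary to [S] and [A]. So $\Re H_j(\pm i\varepsilon)<0$. Between $\pm i\varepsilon$ and the new ray, the Puiseux expansion shows that $\arg H_j$ is monotone and varies by less than $\pi$. Hence $\Re H_j<0$ on the added arcs when $\alpha$ is close to $\pi/2$, and their contribution is exponentially small.

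On the rest of its path, the group $a=0$ contributes $\Oc(n^me^{-c\sqrt n})$, because there $\Re\theta_j\ge c|w|$. For $a>0$, write the sum of residues as an integral over $\theta=sx$, with $x$ on a small circle about $1/a$. On this circle $D=s^{m/2}(Q(1,x)+\Oc(w))$. After replacing $s$ by $s/n$, dominated convergence shows that $n^{2-m/2}$ times the contribution has a limit depending only on $y$.

Thus $n\PR(X_n=k)$ has a limit $p(y)$ along every sequence with $k/n\to y$. Such convergence is locally uniform and its limit is continuous. By the weak law, $p$ is the density of $Y$ away from the excluded points.

\emph{Part 3.}
Here $m_0=0$. For $\delta\le|t|\le\pi$, the claim shows that $f(z,e^{it})$ is uniformly bounded on a slit disc of radius larger than $1$. So $\varphi_n(t)=\Oc(1/n)$ by singularity analysis.

For $1/n\le t\le\delta$ we use~\eqref{eq:poles}. Its integral is the divided difference of $e^{n\tau}V$ at $\tau_1,\dots,\tau_r$. By the Hermite--Genocchi formula, this is $1/(r-1)!$ times the mean of the $(r-1)$st derivative at $\sum x_j\tau_j$, with $(x_j)$ uniform on the simplex. By Cauchy's estimates for $V$, that derivative is $\Oc(n^{r-1}e^{n\Re\tau})$. Lemma~\ref{lem:contour} gives $\Re\tau_j\le0$ for all $j$, and~\eqref{eq:beta} gives $\Re\tau_j\le-ct^\beta$ for some $j$. Hence
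\[
|\varphi_n(t)|\le\frac C{1+nt^\beta}+\frac C{nt}.
\]
For $0\le t\le1/n$ the first term alone is a bound. After the substitution $t\mapsto tn^{-1/\beta}$, the first term is integrable and independent of $n$. All other terms contribute $\Oc(n^{1/\beta-1}\log n)=o(1)$. Fourier inversion now gives the result.
\end{proof}

\begin{remark}
The last error term in~\eqref{eq:llt} is absent from the local law stated in~\cite{Wa}, but it is needed for bounded $k$. Indeed, $uf(z,u)$ satisfies the same hypotheses as $f$ and has $\PR(X_n=0)=0$, whereas the half-normal density is positive at $0$.
\end{remark}

\begin{remark}
For a fixed singularity, the list of laws in case (a) is exact. Let $Q$ have one of the two shapes in Proposition~\ref{prop:fixed}, and suppose that $M_0$ is the moment generating function of a variable $Y\ge0$. By~\eqref{eq:laplace},
\[
\frac1{Q(\sqrt{1-z},u-1)}=\frac1{\Gamma(m/2)}\int_0^\infty e^{(z-1)x}x^{m/2-1}\,\E e^{(u-1)x^\nu Y}\,dx .
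\]
This function has non-negative coefficients, satisfies [S], and has limit $Y$. We do not determine all admissible parameters in case (b) or for a moving singularity, and we claim no local law in the latter situation.
\end{remark}

\section{Applications to lattice path counting}\label{sec:paths}

Consider walks on $\Z$ starting at $0$, with an aperiodic step polynomial $P(x)=\sum p_jx^j$ and zero drift $P'(1)=0$. Put $\rho=1/P(1)$ and $\sigma_0=\sqrt{P(1)/P''(1)}$. We use the following facts from~\cite{BF}; see also~\cite[Section~3]{Wa}. The generating function $B(z)$ of bridges is analytic for $|z|\le\rho$, $z\ne\rho$. Near $\rho$, the product $\sqrt{1-z/\rho}\,B(z)$ is an analytic function of $\sqrt{1-z/\rho}$ with value $\sigma_0/\sqrt2$.

As in~\cite{Wa}, we cut a walk at its returns to zero. This yields a sequence of arches, each counted by $1-1/B$, followed by a tail counted by $W/B$, where $W$ counts all walks. Each of the three parameters below lies outside the half-normal scheme of~\cite{Wa}.

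\subsection{Flat steps away from the axis}\label{sec:flat}

This parameter is a natural example of order two with a moving singularity.

\begin{theorem}[Limit law for flat steps]
Let $q=p_0/P(1)>0$, and let $X_n$ be the number of flat steps at non-zero altitude. Then, with independent standard normal variables $N,N'$,
\[
\frac{X_n-qn}{\sqrt n}\dto\sqrt{q(1-q)}\,N-q\sigma_0|N'| .
\]
\end{theorem}

\begin{proof}
First mark all flat steps. With $\rho(u)=1/(P(1)+p_0(u-1))$ and $Z=z/(1-p_0(u-1)z)$, walks are counted by $1/(1-z/\rho(u))$ and bridges by $ZB(Z)/z$. A flat step on the axis is an arch. Removing its mark gives
\[
\frac1{f(z,u)}=\Bigl(1-\frac z{\rho(u)}\Bigr)\bigl(1+p_0(u-1)ZB(Z)\bigr).
\]
Since $1-Z/\rho=(Z/z)(1-z/\rho(u))$, Hypothesis [S] holds. We find $\psi=\log(1-q+qe^\theta)$ and $Q=w^2+q\sigma_0\theta w/\sqrt2$. Now apply~\eqref{eq:family}.
\end{proof}

\subsection{Signed arches of Motzkin walks}\label{sec:arches}

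From now on $P(x)=x^{-1}+1+x$, so that $B=((1+z)(1-3z))^{-1/2}$.

\begin{theorem}[Limit law for signed arches]
Let $S_n$ be the number of arches above the axis minus the number below it. Then $S_n/n^{1/4}\dto(2/3)^{1/4}\sqrt{|N'|}\,N$.
\end{theorem}

\begin{proof}
The arches on either side are counted by $A=(1-z-1/B)/2$. So the generating function $\tilde f$ of $S_n$ satisfies
\[
1/\tilde f=(1-3z)\bigl(1-(u-2+u^{-1})AB\bigr).
\]
The series $\tilde f(zu,u)$ marks $S_n+n$. It satisfies [S] with $\psi=\theta$, $\nu=\frac14$, and $Q=w^2-\theta^2w/(2\sqrt3)$. Then~\eqref{eq:M} gives $M(\theta)=\E\exp(\theta^2|N'|/\sqrt6)$.
\end{proof}

The same exponent is known for the random walk on a comb~\cite{WH}.

\subsection{Height and final altitude}\label{sec:height}

\begin{theorem}[Limit law for height and final altitude]
Let $H_n$ be the height of a Motzkin walk and $\omega_n$ its final altitude. For positive integers $\alpha_1\le\alpha_2$,
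\[
\frac{\alpha_1H_n+\alpha_2(H_n-\omega_n)}{\sqrt n}\dto\sqrt{2/3}\;\chi_3\,\mathcal U,
\]
where $\mathcal U$ is uniform on $[\alpha_1,\alpha_2]$ and independent of $\chi_3$.
\end{theorem}

\begin{proof}
First passages to the next level are counted by $v(z)=(1-z-1/B)/(2z)=1-\sqrt3\,w+\Oc(w^2)$. Cutting the walk at its first maximum gives
\[
f(z,u)=\frac{v(z)/z}{(1-u^{\alpha_1}v(z))(1-u^{\alpha_2}v(z))}.
\]
We have $|v|<1$ for $|z|\le\frac13$, $z\ne\frac13$, so [S] holds with a fixed singularity. Since $Q=(w-\alpha_1\theta/\sqrt3)(w-\alpha_2\theta/\sqrt3)$, the claim follows from~\eqref{eq:family}.
\end{proof}

Here $g_{uu}=0$ is the only condition in~\eqref{eq:W} that fails. For $\alpha_1=\alpha_2=1$ the limit is a Maxwell law, in agreement with Pitman's theorem on Brownian motion~\cite{Pi}.

\end{document}
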